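# A short proof of the stochastic Airy limit for beta ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramírez, Rider and Virág proved that the largest eigenvalues of the β-Hermite ensemble converge, for every β > 0, to the lowest eigenvalues of the stochastic Airy operator. We give a short proof of the full theorem, including the existence of the limiting eigenvalues. It uses no operator theory, and it estimates matrix entries only in the first $O(n^{1/3})$ rows of the tridiagonal model. The usual global coercivity estimate is replaced by the exactly known law of the first coordinate of an eigenvector.

## 1. Introduction

Fix $\beta>0$, and let $\lambda_1>\dots>\lambda_n$ have density proportional to

$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i e^{-\beta\lambda_i^2/4}.\tag{1}$$

Let $b$ be a standard Brownian motion and $\sigma=2/\sqrt\beta$. The stochastic Airy operator is $\mathcal H_\beta=-d^2/dx^2+x+\sigma b'$ on $[0,\infty)$. We use the definition of its eigenvalues given in [RRV]. Let $L^*$ be the space of functions with $f(0)=0$ and $\int_0^\infty (f'^2+(1+x)f^2)\,dx<\infty$. A real number $\lambda$ is an *eigenvalue* if some nonzero $\psi\in L^*$ satisfies

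$$\psi'(x)-\psi'(0)=\sigma b(x)\psi(x)-\sigma\int_0^x b\psi'\,dt+\int_0^x(t-\lambda)\psi\,dt .\tag{2}$$

**Theorem** ([RRV, Theorem 1.1]). *Almost surely, the eigenvalues of $\mathcal H_\beta$ form a sequence $\Lambda_0<\Lambda_1<\cdots$ tending to infinity. For every $k$, as $n\to\infty$,*

$$\big(n^{1/6}(2\sqrt n-\lambda_\ell)\big)_{\ell=1,\dots,k}\ \Rightarrow\ (\Lambda_0,\dots,\Lambda_{k-1}).$$

### Previous proofs

The theorem was predicted by Edelman and Sutton [ES]. The simplest complete proof we know of is the variational one of [RRV]. It is also presented in [AGZ, §4.5] and extended in [BV, §2]; see [HV] for an introduction. Longer arguments give further information: semigroup convergence [GS], approximation of the characteristic polynomial [LP], and sharp resolvent couplings [K].

The variational proof uses the tridiagonal model, a functional central limit theorem and Skorokhod's representation, as we do. It also needs:

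1. a quadratic form on $L^*$, with two-sided bounds, a compact embedding and a variational description of the eigenvalues;
2. tight oscillation bounds for partial sums of the entries over all $n$ rows;
3. a discrete coercivity inequality, uniform in $n$;
4. an embedding of the matrices into $L^2$, with weak compactness and weak operator convergence;
5. an inductive comparison of Rayleigh quotients using orthogonalized test vectors.

### What is new

The new contribution is the proof, given in Sections 2–4. It removes items 2–5, and it replaces item 1 by two short lemmas on an ordinary differential equation.

On bounded intervals, the three-term recurrence converges to (2) by Gronwall's inequality. The difficulty is to control the rest of the matrix. At an eigenvalue, however, the squared norm of the *entire* solution of the recurrence is the reciprocal of a rescaled spectral weight, and that weight has an explicit law. This one identity stops eigenvalues from escaping to $-\infty$. It also forces every limit point to be an eigenvalue of $\mathcal H_\beta$. Interlacing then shows that limit points do not merge, and counting zeros shows that no eigenvalue is missed.

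Section 5 applies the same proof to the Laguerre ensembles. The method uses exact properties of these ensembles, so it does not reprove the criterion for general tridiagonal matrices in [RRV, Theorem 5.1].

Several ingredients have precedents. Painchaud and Paquette [PP], using [VV], employ Gamma-distributed weights to pass from spectral measures to point processes in the edge-to-bulk transition. They obtain the Airy weights from the known matrix limit. The first-order form (3) of the equation is standard [SS, M]. The smoothing of $b$ in Lemma 1 is from [RRV], and Lemma 2 is classical Sturm theory. Identity (5) is a discrete form of the stationarity studied in [GH].

### Quoted results

We quote one result of random matrix theory. It is an exact change of variables at finite $n$, and it is the same theorem that supplies the matrix model in [RRV].

**Dumitriu–Edelman** [DE, Theorem 2.12]. *Let $H_n$ be symmetric and tridiagonal with independent entries: diagonal entries $a_k\sim N(0,2/\beta)$, and off-diagonal entries $c_k>0$ with $\beta c_k^2\sim\chi^2_{\beta(n-k)}$. Its eigenvalues have law (1). The squared first coordinates of its unit eigenvectors, ordered by eigenvalue, are distributed as $n$ independent $\chi^2_\beta$ variables divided by their sum.*

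We also use two textbook facts.

- **Invariance principle** [P]. Let $h=h_n\to0$. Consider a triangular array with independent centred entries in each row. Suppose the $k$th entry has variance $(v+o(1))h$ and fourth moment $O(h^2)$, uniformly in $k\le L/h$ for each $L$. Then the partial sums, linearly interpolated with time step $h$, converge in law, locally uniformly, to $\sqrt v$ times a Brownian motion.
- **Cauchy interlacing.** Delete one row and the corresponding column of a symmetric matrix. The $j$th eigenvalue of the result lies weakly between the $j$th and $(j+1)$st eigenvalues of the original.

## 2. The limiting equation

Put $y(x)=x^2/2+\sigma b(x)$. The right side of (2) is continuous, so solutions are $C^1$. After integrating $t\psi$ by parts, (2) says that $\psi'-y\psi$ is $C^1$ and

$$(\psi'-y\psi)'=-y\psi'-\lambda\psi.\tag{3}$$

This is a linear system with continuous coefficients for the pair $(\psi,\psi'-y\psi)$. Let $\psi_\lambda$ be its unique solution with $\psi_\lambda(0)=0$ and $\psi_\lambda'(0)=1$. By uniqueness, the zeros of $\psi_\lambda$ are simple, and $\lambda$ is an eigenvalue exactly when $\psi_\lambda\in L^*$.

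We shall twice use the fact that $f^2$ and $f^{-2}$ cannot both be integrable on a half-line, since their sum is at least 2.

**Lemma 1.** *Almost surely, for every $\lambda$, if $\psi_\lambda\in L^2$ then $\psi_\lambda\in L^*$.*

*Proof.* Let $\bar b(x)=\int_x^{x+1}b$ and $r=\sigma(b-\bar b)$. The variables $\max_{0\le t\le2}|b(k+t)-b(k)|$ are identically distributed and square integrable, so they are almost surely $o(\sqrt k)$ by Borel–Cantelli. Hence $r$ and $\bar b'$ are $o(\sqrt x)$.

Write $\psi=\psi_\lambda$ and $F=\psi\,(\psi'-r\psi)$. By (3), for all $x$ beyond some $X$,

$$F'=\psi'^2-2r\psi\psi'+(x+\sigma\bar b'-\lambda)\psi^2\ \ge\ \tfrac12(\psi'^2+x\psi^2)\ \ge\ \tfrac14(\psi'-r\psi)^2 .$$

Suppose $F(x_0)>0$ for some $x_0\ge X$. Then $F>0$ on $[x_0,\infty)$, and

$$\int_{x_0}^\infty\psi^{-2}\le4\int_{x_0}^\infty \frac{F'}{F^2}\le \frac4{F(x_0)}.$$

This is impossible for $\psi\in L^2$. So $F\le0$ on $[X,\infty)$, which gives $\int_X^\infty(\psi'^2+x\psi^2)\le-2F(X)$. ∎

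Let $Z(\lambda)\in\{0,1,\dots,\infty\}$ be the number of zeros of $\psi_\lambda$ in $(0,\infty)$.

**Lemma 2.** *(a) If $\lambda<\mu$, then $Z(\mu)\ge Z(\lambda)$. If also $\psi_\lambda\in L^2$, then $Z(\mu)\ge Z(\lambda)+1$.*

*(b) $Z(\mu)\to\infty$ as $\mu\to\infty$.*

*Proof.* (a) Let $(s,t)$ be a component of $\{\psi_\lambda\ne0\}$, where $t=\infty$ is allowed only if $\psi_\lambda\in L^2$. It suffices to find a zero of $\psi_\mu$ in $(s,t)$. If there is none, choose signs so that $f=\pm\psi_\lambda$ and $g=\pm\psi_\mu$ are positive there. By (3), the Wronskian

$$W=f'g-fg'=(f'-yf)g-f(g'-yg)$$

satisfies $W'=(\mu-\lambda)fg>0$. Also $W(s)=f'(s)g(s)\ge0$. If $t<\infty$, this contradicts $W(t)=f'(t)g(t)\le0$. If $t=\infty$, then $(g/f)'=-W/f^2\le-W(s+1)/f^2$ on $[s+1,\infty)$. Hence $g/f\to-\infty$, again a contradiction.

(b) Fix an integer $k\ge1$, and suppose $\psi_\mu$ has no zero in $I=[k,k+1]$. By (3), $p=\psi_\mu'/\psi_\mu$ satisfies $(p-y)'=-\mu-p^2$ on $I$. Multiply by $g^2$, where $g(x)=\sin\pi x$, and integrate by parts:

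$$\mu\int_I g^2=\int_I\big(2gg'(p-y)-p^2g^2\big)\le\int_I(g'^2-2gg'y).$$

This fails for large $\mu$. So each such interval contains a zero for all large $\mu$. ∎

Define

$$\tau_j=\inf\{\mu: Z(\mu)>j\}\in[-\infty,\infty),\qquad j\ge0.$$

Each $\tau_j$ is a Borel function of the path $y$. Indeed, the infimum may be taken over rationals. The condition $Z(\mu)>j$ is open in $y$, because zeros are sign changes and $\psi_\mu$ depends continuously on $y$.

## 3. The matrix

Put $h=n^{-1/3}$ and $A_n=n^{1/6}(2\sqrt n-H_n)$. Let $\Lambda_{n,0}<\dots<\Lambda_{n,n-1}$ be the eigenvalues of $A_n$. These are the rescaled points in the theorem. Write $A_n[i,k]$ for the principal block with indices $i,\dots,k$.

The matrix $h^2A_n$ has diagonal entries $2+h\alpha_k$ and off-diagonal entries $-\sqrt{1-h\gamma_k}$, where

$$\alpha_k=-\sqrt h\,a_k,\qquad \gamma_k=h^2(n-c_k^2).$$

Set $\alpha_k$ and $\gamma_k$ to zero outside their ranges.

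### Three probabilistic facts

*Partial sums.* Let $S_n$ and $T_n$ linearly interpolate $S_n(kh)=\sum_{i\le k}\alpha_i$ and $T_n(kh)=\sum_{i\le k}\gamma_i$. The $\alpha_k$ are $N(0,2h/\beta)$. The variable $\gamma_k$ has mean $h^2k$, variance $(2h/\beta)(1-k/n)$ and fourth central moment $O(h^2)$. By the invariance principle, with independent Brownian motions $B_1,B_2$,

$$(S_n,T_n)\Rightarrow(S,T)=\Big(\sqrt{2/\beta}\,B_1,\ \tfrac12x^2+\sqrt{2/\beta}\,B_2\Big).\tag{4}$$

The sum $S+T$ has the law of $y$.

*Weights.* Let $w_{n,j}=nu_1^2$, where $u$ is a unit eigenvector for $\Lambda_{n,j}$. By Dumitriu–Edelman and the law of large numbers, $w_{n,j}\Rightarrow\chi_\beta^2/\beta$. We need only that this limit is almost surely positive.

*Lower blocks.* For an integer $L\ge1$, let $N=\lfloor L/h\rfloor$, and let $\zeta_{n,L}$ be the lowest eigenvalue of $A_n[N+1,n]$. The corresponding block of $H_n$ is a copy of $H_{n-N}$. Since $2n^{1/6}(\sqrt n-\sqrt{n-N})\to L$,

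$$\zeta_{n,L}\overset{d}{=}L+o(1)+(1+o(1))\,\Lambda_{n-N,0},\tag{5}$$

with deterministic $o(1)$ terms as $n\to\infty$.

### The recurrence

Let $q_0=0$, $q_1=h$ and $q_{k+1}(\lambda)=h\det\big(h^2(A_n[1,k]-\lambda)\big)$. Expanding the determinant gives

$$q_{k+1}=(2+h\alpha_k-h^2\lambda)\,q_k-(1-h\gamma_{k-1})\,q_{k-1}.\tag{6}$$

If $u$ is a unit eigenvector for $\lambda=\Lambda_{n,j}$, the sequence $u_k\prod_{i<k}\sqrt{1-h\gamma_i}$, with $u_0=0$, also satisfies (6). It therefore equals $u_1q_k/h$. The normalization $\sum u_k^2=1$ becomes the key identity

$$h\sum_{k=1}^n\frac{q_k(\Lambda_{n,j})^2}{\prod_{i<k}(1-h\gamma_i)}=\frac{h^3}{u_1^2}=\frac1{w_{n,j}}.\tag{7}$$

Put $d_k=(q_{k+1}-q_k)/h$. The next lemma is deterministic.

**Lemma 3.** *Suppose $(S_n,T_n)\to(S,T)$ locally uniformly, $y=S+T$, and $\theta_n\to\lambda\in\mathbb R$. Then for each $L$, uniformly in $0\le k\le L/h$,*

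$$q_k(\theta_n)-\psi_\lambda(kh)\to0,\qquad d_k(\theta_n)-\psi_\lambda'(kh)\to0 .$$

*Proof.* Integrating (3) and using $\psi_\lambda(x)=\int_0^x\psi_\lambda'$ gives

$$\psi_\lambda'(x)=1+\int_0^xK(x,t)\psi_\lambda'(t)\,dt,\qquad K(x,t)=y(x)-y(t)-\lambda(x-t).$$

Equation (6) at $\theta_n$ reads $d_k-d_{k-1}=(\alpha_k-h\theta_n)q_k+\gamma_{k-1}q_{k-1}$. Summing it and using $q_k=h\sum_{i=0}^{k-1}d_i$ gives

$$d_k=1+h\sum_{i=0}^{k-1}K_{k,i}\,d_i,\qquad K_{k,i}=\sum_{l=i+1}^k\alpha_l+\sum_{l=i+1}^{k-1}\gamma_l-\theta_nh(k-i).$$

By hypothesis, $K_{k,i}-K(kh,ih)\to0$ uniformly for $i<k\le L/h$. Since $K$ and $\psi'_\lambda$ are continuous, the integral differs from its Riemann sum by a uniform $o(1)$. So the errors $e_k=|d_k-\psi'_\lambda(kh)|$ satisfy

$$e_k\le\varepsilon_n+Ch\sum_{i<k}e_i,\qquad\varepsilon_n\to0.$$

By induction, $e_k\le\varepsilon_n(1+Ch)^k\le\varepsilon_ne^{CL}$. Summing the $d_i$ gives the claim for $q_k$. ∎

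## 4. Proof of the theorem

Regard the countably many variables $\Lambda_{n,j}$, $w_{n,j}$ and $\zeta_{n,L}$ as taking values in the compact space $[-\infty,\infty]$. Give them the value 0 when $n$ is too small for them to be defined. By (4), every subsequence has a further subsequence along which these variables and $(S_n,T_n)$ converge jointly in law. By Skorokhod's representation we may assume that, almost surely along it,

$$(S_n,T_n)\to(S,T),\qquad\Lambda_{n,j}\to\xi_j,\qquad w_{n,j}\to w_j>0,\qquad\zeta_{n,L}\to\zeta_L .$$

The pair $(S_n,T_n)$ determines $A_n$, so the identities of Section 3 still hold. Put $y=S+T$. We show that $\xi_j=\tau_j$ and that these are exactly the eigenvalues.

The product in (7) is positive and at most $\exp(-h\sum_{i<k}\gamma_i)$, which tends to 1 uniformly in $k\le L/h$. Hence

$$\limsup_n\ h\sum_{k\le L/h}q_k(\Lambda_{n,j})^2\le\frac1{w_j}<\infty\qquad\text{for every }L>0.\tag{8}$$

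**Step 1: $\xi_j\le\tau_j<\infty$.** Suppose $Z(\mu)>j$. By Lemma 3, for large $n$ the sequence $q_k(\mu)$ contains $j+2$ nonzero terms of alternating signs.

Let $\nu_k$ be the number of eigenvalues of $A_n[1,k-1]$ below $\mu$. A nonzero $q_k(\mu)$ has sign $(-1)^{\nu_k}$, and $\nu_k$ is nondecreasing by interlacing. So $\nu_{n+1}\ge j+1$, that is, $\Lambda_{n,j}<\mu$. Thus $\xi_j\le\mu$.

**Step 2: $\xi_0>-\infty$.** Choose $\delta>0$ with $\psi_0'>0$ on $[0,\delta]$. By the derivative statement in Lemma 3, for large $n$ we have $q_k(0)>0$ for all $1\le k\le\delta/h$. For these $k$, the block $A_n[1,k-1]$ has positive leading principal minors, so its eigenvalues are positive. Thus $q_k(-t)$ is a polynomial in $t$ with nonnegative coefficients, and

$$0\le q_k(-1)-q_k(0)\le q_k(-t)/t\qquad(t\ge1).$$

If $\xi_0=-\infty$, take $t=-\Lambda_{n,0}\to\infty$. Then (8) and Lemma 3 give $\int_0^\delta(\psi_{-1}-\psi_0)^2=0$. But a nonzero function cannot solve (3) on $[0,\delta]$ for both $\lambda=0$ and $\lambda=-1$.

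**Step 3: each $\xi_j$ is an eigenvalue.** By Steps 1 and 2, $\xi_j$ is finite. Lemma 3 and (8) give $\int_0^L\psi_{\xi_j}^2\le1/w_j$ for every $L$. So $\psi_{\xi_j}\in L^2$, and Lemma 1 applies.

**Step 4: the $\xi_j$ increase strictly to infinity.** Step 2 holds almost surely for every subsequential limit. Therefore, along the full sequence,

$$\lim_{t\to\infty}\limsup_{n}\mathbb P(\Lambda_{n,0}<-t)=0,$$

since otherwise some subsequential limit law would charge $-\infty$. By (5), for each real $t$,

$$\mathbb P(\zeta_L<t)\le\limsup_n\mathbb P(\Lambda_{n,0}<t+1-L)\longrightarrow0\qquad(L\to\infty).$$

So $\sup_L\zeta_L=\infty$ almost surely.

If the claim fails, there are indices $j_n$ for which $\Lambda_{n,j_n}$ and $\Lambda_{n,j_n+1}$ have the same finite limit $\xi$. Take $j_n$ constant if two of the $\xi_j$ coincide, and let $j_n\to\infty$ slowly if the $\xi_j$ are bounded.

Choose $L$ with $\zeta_L>\xi$. Fix $x>L$ and put $k=\lfloor x/h\rfloor$. Deleting row and column $k$ of $A_n$ leaves

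$$A_n[1,k-1]\oplus A_n[k+1,n].$$

By interlacing, this matrix has an eigenvalue $\theta_n\in[\Lambda_{n,j_n},\Lambda_{n,j_n+1}]$, so $\theta_n\to\xi$. The eigenvalues of the second block are at least $\zeta_{n,L}$, again by interlacing. So for large $n$, $\theta_n$ belongs to the first block, and $q_k(\theta_n)=0$. Lemma 3 gives $\psi_\xi(x)=0$. This holds for every $x>L$, contradicting the simplicity of zeros.

**Conclusion.** If $\mu>\xi_j$, apply Lemma 2(a) along the chain $\xi_0<\dots<\xi_j<\mu$ to get $Z(\mu)\ge j+1$. Thus $\tau_j\le\xi_j$, and Step 1 gives $\xi_j=\tau_j$.

In particular, for almost every path $y$, the $\tau_j$ are eigenvalues and increase strictly to infinity. It follows that $Z$ is finite everywhere. If $\lambda$ is any eigenvalue and $j=Z(\lambda)$, Lemma 2(a) gives $\tau_j=\lambda$. So there are no other eigenvalues, and the first assertion holds with $\Lambda_j=\tau_j$.

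The law of $(\tau_j)_{j\ge0}$ is determined by the law of $y$, so it does not depend on the subsequence. Hence $(\Lambda_{n,j})_{j<k}\Rightarrow(\Lambda_j)_{j<k}$ along the full sequence. ∎

*Remark.* The conclusion also shows that $Z(\lambda)=\#\{j:\Lambda_j<\lambda\}$ for all $\lambda$. This is the oscillation theorem behind the diffusion description in [RRV, Theorem 1.2].

## 5. Supplement: the Laguerre ensembles

This section is not needed for the theorem above. For real $\kappa>n-1$, let $\lambda_1>\dots>\lambda_n>0$ have density proportional to

$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\lambda_i^{\beta(\kappa-n+1)/2-1}e^{-\beta\lambda_i/2}.$$

Put $m=(\sqrt n+\sqrt\kappa)^2$ and $s=(n\kappa)^{1/6}m^{-2/3}$.

**Proposition** ([RRV, Theorem 1.4]). *As $n\to\infty$ with arbitrary $\kappa=\kappa_n>n-1$, we have $\big(s(m-\lambda_\ell)\big)_{\ell\le k}\Rightarrow(\Lambda_0,\dots,\Lambda_{k-1})$.*

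*Proof.* Take independent variables with $\beta X_k\sim\chi^2_{\beta(\kappa-k+1)}$ and $\beta Y_k\sim\chi^2_{\beta(n-k)}$, where $Y_n=0$. Let $B$ be lower bidiagonal, with diagonal $\sqrt{X_k}$ and subdiagonal $\sqrt{Y_k}$. By [DE, Theorem 3.4], $BB^T$ has the above eigenvalue law, and the first coordinates of its unit eigenvectors have the same law as for $H_n$. Define $w_{n,j}$ from these eigenvectors.

Set $A_n=s(m-B^TB)$, $h=(m/(n\kappa))^{1/3}$ and $\rho=\sqrt{n/m}$. Passing to a subsequence, assume $\rho$ converges. We check (4), (8) and (5) in the forms used in Section 4.

*Partial sums.* Put $f_k=\sqrt{h/\kappa}\,(\kappa-X_k)$ and $g_k=\sqrt{h/n}\,(n-Y_k)$. Then $h^2A_n$ has the form of Section 3, with

$$\alpha_k=(1-\rho)f_k+\rho g_k,\qquad\gamma_k=\rho f_{k+1}+(1-\rho)g_k-h\rho(1-\rho)f_{k+1}g_k.$$

The independent variables $f_k$ and $g_k$ have means $\rho h^2(k-1)$ and $(1-\rho)h^2k$. For $k\le L/h$, they have variances $(2/\beta+o(1))h$ and fourth central moments $O(h^2)$. The absolute values of the product terms sum to $O(h)$ in expectation over this range. By the invariance principle, $(S_n,T_n)$ converges to a continuous pair whose sum has the law of $y$.

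*Weights.* Let $u$ be a unit eigenvector of $B^TB$ for $\lambda_{j+1}$. Then $Bu/\sqrt{\lambda_{j+1}}$ is a unit eigenvector of $BB^T$, so $w_{n,j}=nX_1u_1^2/\lambda_{j+1}$. The left side of (7) therefore equals

$$\frac{h^3}{u_1^2}=\frac1{w_{n,j}}\cdot\frac{X_1}\kappa\cdot\frac m{\lambda_{j+1}}.$$

Include $X_1/\kappa\Rightarrow1$ in the Skorokhod representation. Step 1 does not use the weights, and it bounds $s(m-\lambda_{j+1})$ above. Since $sm\to\infty$, we get $\limsup m/\lambda_{j+1}\le1$. So (8) holds.

*Lower blocks.* The block $(B^TB)[N+1,n]$ is the model with parameters $(n-N,\kappa-N)$. For $N=\lfloor L/h\rfloor$, its constants $m',s'$ satisfy $s/s'\to1$ and $s(m-m')\sim Nh\to L$. This gives (5). Step 2 applies to every admissible parameter sequence, so it supplies the lower tightness needed in Step 4 for these blocks too.

The proof in Section 4 now applies. ∎
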